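\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of hybrid bounds for twists of $GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a Hecke--Maass cusp form $\pi$ for $SL(3,\mathbb{Z})$. For a primitive
character $\chi$ modulo $M$ and $|t|\geq 1$, we prove that
$$
L\left(\tfrac12+it,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}
M_1^{1/8}(M|t|)^{11/16+\varepsilon}
$$
whenever $M$ is exactly divisible by a prime $M_1\geq (M|t|)^{3/10}$.
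This contains both hybrid subconvexity theorems of Q.~Sun. The proof uses
Dirichlet's approximation theorem, one Voronoi summation, one Poisson summation
and Parseval's identity. It needs no delta symbol, no stationary phase
expansion, and neither Weil's nor Deligne's bounds.
\end{abstract}

\keywords{Hybrid subconvexity, $GL(3)$ $L$-functions, Dirichlet approximation}
\subjclass[2020]{11F66, 11M41}
\maketitle
\tableofcontents

\section{Introduction}

Fix a Hecke--Maass cusp form $\pi$ for $SL(3,\mathbb{Z})$, and write
$\lambda(n_1,n_2)$ for its Fourier coefficients, with $\lambda(1,1)=1$.
For a primitive character $\chi$ modulo $M$, the series
$$
L(s,\pi\otimes\chi)=\sum_{n\geq1}\lambda(1,n)\chi(n)n^{-s}
$$
extends to an entire function. The convexity bound at $s=1/2+it$ is
$(M(1+|t|))^{3/4+\varepsilon}$, and the hybrid subconvexity problem is to lower
the exponent $3/4$ in $M$ and $t$ at the same time.

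For self-dual $\pi$, subconvex bounds are due to Li \cite{Li} in the $t$-aspect,
to Blomer \cite{B} for quadratic twists, and to Huang \cite{H} in both aspects.
For general $\pi$, Munshi treated moduli that are products of two primes of
suitable sizes \cite{Mu2}, the $t$-aspect \cite{Mu3}, and prime moduli
\cite{Mu4}. The last of these proofs was simplified by Holowinsky and Nelson
\cite{HN}, and Lin \cite{Lin} went on to obtain the hybrid exponent $3/4-1/36$
for prime $M$ (see also \cite{KKL}).

For a product of two primes, hybrid bounds were proved by Sun \cite{Sun}, who
combined the methods of \cite{Mu2} and \cite{Mu3}. That proof uses Kloosterman's
circle method with two conductor lowering devices, several successive stationary
phase expansions, and a character sum estimate of Munshi which rests on
Deligne's work. Recently Lin and Michel \cite{LM} reached the exponent
$3/4-3/40$ at $t=0$ when $M$ has a prime factor of size $M^{2/5}$, and remarked
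that their method extends to the hybrid setting. They use the delta symbol of
Duke, Friedlander and Iwaniec together with $\ell$-adic cohomology.

Our aim is to prove Sun's theorems without any of these tools. They will follow
from a single estimate.

\begin{theorem}\label{thm1}
Let $M=M_1M_2$, where $M_1$ is a prime not dividing the positive integer $M_2$,
and let $\chi=\chi_1\chi_2$ with $\chi_i$ primitive modulo $M_i$. If $|t|\geq1$
and $M_1\geq(M|t|)^{3/10}$, then
$$
L\left(\tfrac12+it,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}
M_1^{1/8}(M|t|)^{11/16+\varepsilon}.
$$
\end{theorem}

Inserting an upper bound for $M_1$ gives the next statement at once.

\begin{theorem}\label{thm2}
Keep the assumptions of Theorem \ref{thm1}, and let $\delta>0$. Then
$$
L\left(\tfrac12+it,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}
\begin{cases}
(M|t|)^{3/4-\delta+\varepsilon}&\text{if } M_1\leq (M|t|)^{1/2-8\delta},\\
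M^{\delta}(M|t|)^{3/4-1/16+\varepsilon}&\text{if } M_1\leq M^{8\delta}.
\end{cases}
$$
\end{theorem}

\begin{remark}
The two bounds are the conclusions of Theorems 1 and 2 of \cite{Sun}. The
hypotheses of the first of those theorems include
$$
(M|t|)^{1/3+2\delta/3}<M_1<(M|t|)^{1/2-8\delta},
$$
and those of the second include $M^{3/8-2\delta/3}|t|^{3/8}<M_1<M^{8\delta}$
with $\delta\leq1/16$. Either way $M_1>(M|t|)^{1/3}$, so both theorems are
recovered in full. The other conditions in \cite{Sun}, including the primality of
$M_2$, can be dropped, and in the first bound $\delta$ may go up to $1/40$
rather than $1/52$. (We take the two primes in \cite{Sun} to be distinct. If
they coincide, $\chi$ is a character modulo $M_1$, and convexity already gives
the better bound $(M|t|/M_1)^{3/4+\varepsilon}$.)
\end{remark}

We now set up the proof of Theorem \ref{thm1}. Put $X=M|t|$, which we may take
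to be large, and fix $0<\varepsilon<1/100$. We write $F\lesssim G$ for
$F\ll_{\pi,\varepsilon}X^{C\varepsilon}G$ with an absolute constant $C$.
The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}
and a dyadic partition of unity give
\begin{equation}\label{afe}
L\left(\tfrac12+it,\pi\otimes\chi\right)\lesssim
1+\sup_{N\leq X^{3/2+\varepsilon}}\frac{|\cS(N)|}{\sqrt N},\qquad
\cS(N)=\sum_{n\geq1}\lambda(1,n)\chi(n)n^{-it}V\left(\frac nN\right),
\end{equation}
where $V$ runs over smooth functions supported in $[1,2]$ with
$V^{(j)}\ll_j1$. The Rankin--Selberg bound \eqref{RS} below shows that
$\cS(N)\lesssim N$. This is enough unless
\begin{equation}\label{range}
X^{3/10}\leq M_1\leq X^{1/2},\qquad
M_1^{1/4}X^{11/8}\leq N\leq X^{3/2+\varepsilon},
\end{equation}
so we assume \eqref{range} from now on. Define
$$
Q=\sqrt{\frac N{M_1}},\qquad \Delta=\frac{X^{1+\varepsilon}}{M_1N},\qquad
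N_0=X^{\varepsilon}M_1^2Q.
$$
From \eqref{range} we get $M_1^3\leq N\leq X^{\varepsilon}M_1^5$ and
$M_1^{3/2}N^{1/2}\geq X^{9/20+11/16}$. Consequently
\begin{equation}\label{sizes}
M_1\leq Q,\qquad Q^2\leq N_0,\qquad M_1\Delta<\tfrac12,\qquad Q\Delta\leq1.
\end{equation}

We first pass to additive characters. Fix a smooth function $U$ supported in
$[1/2,3]$ and equal to $1$ on $[1,2]$, and put
$$
A(\theta)=\sum_{n\geq1}\lambda(1,n)e(n\theta)U\left(\frac nN\right),\qquad
\Theta=\{\theta\in[0,1):\|M_2\theta\|\leq\Delta\}.
$$
Let $g(y)=\int V(x)x^{-it}e(-xy)\dd x$. Expanding $\chi_1$ and $\chi_2$ by Gauss
sums, and $V(x)x^{-it}$ by Fourier inversion, we find
$$
|\cS(N)|=\frac1{\sqrt M}\Bigg|\sum_{v\bmod M_2}\overline{\chi_2}(v)
\int_{\mathbb R}g(y)\sum_{u\bmod M_1}\overline{\chi_1}(u)
A\left(\frac u{M_1}+\frac v{M_2}+\frac yN\right)\dd y\Bigg|.
$$
By Lemma \ref{integral} below, $g(y)\ll|t|^{-1/2}$ and the range
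$|y|>|t|X^{\varepsilon}$ is negligible. In the remaining range the point
$\theta=v/M_2+y/N$ covers $\Theta$ once modulo $1$. Hence
\begin{equation}\label{start}
\cS(N)\ll1+\frac N{\sqrt X}\int_{\Theta}\Bigg|\sum_{u\bmod M_1}
\overline{\chi_1}(u)A\left(\theta+\frac u{M_1}\right)\Bigg|\dd\theta.
\end{equation}
Neither $\chi_2$ nor $n^{-it}$ will appear again.

Next we approximate $M_1\theta$ by rationals. For each $\theta\in\Theta$,
Dirichlet's theorem and the definition of $\Theta$ supply integers $b,q,v$ with
\begin{equation}\label{dirichlet}
1\leq q\leq Q,\qquad (b,q)=1,\qquad |qM_1\theta-b|\leq\frac1Q,\qquad
|M_2\theta-v|\leq\Delta.
\end{equation}
We take $q$ minimal, so that $b,q,v$ are step functions of $\theta$, and we set
\begin{equation}\label{defm}
m=bM_2-vqM_1.
\end{equation}
Call a pair $(\theta,u)$ \emph{degenerate} if $m=0$ or $M_1\mid q(b+uq)$, and
\emph{generic} otherwise. Let $\cS^{\flat}(N)$ and $\cS^{\sharp}(N)$ be the last
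term of \eqref{start} with the sum over $u$ restricted to degenerate and to
generic pairs, respectively. Then
$\cS(N)\ll1+\cS^{\flat}(N)+\cS^{\sharp}(N)$.

\begin{proposition}\label{prop1}
In the range \eqref{range},
$\cS^{\flat}(N)\lesssim N^{5/4}M_1^{1/4}X^{-1/2}$.
\end{proposition}

\begin{proposition}\label{prop2}
In the range \eqref{range},
$\cS^{\sharp}(N)\lesssim N^{5/8}M_1^{1/8}X^{1/2}$.
\end{proposition}

Together these give
$$
\cS(N)/\sqrt N\lesssim M_1^{1/4}X^{5/8}+M_1^{1/8}X^{11/16}.
$$
The second term dominates because $M_1\leq X^{1/2}$, so Theorem \ref{thm1}
follows from \eqref{afe}. Proposition \ref{prop1} is proved in Section 3, and
Proposition \ref{prop2} in Sections 4 and 5.

\begin{remark}
Much of the framework is Munshi's \cite{Mu2}: the moduli $qM_1$ with
$q\leq\sqrt{N/M_1}$, the treatment of the Voronoi transform, the use of Cauchy's
inequality followed by Poisson summation, and the elementary bound for the sum
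$\mathfrak A(h)$ in Section 5. Following a rational approximation by Voronoi
summation is familiar from Jutila \cite{J} and, on $GL(3)$, from Miller
\cite{Mi}. Holowinsky and Nelson \cite{HN} showed, for prime moduli, that a delta
symbol can be replaced by a direct expansion of $\chi$. Freezing the short
variable $m$ and estimating what remains with arbitrary coefficients is done in
the $t$-aspect in \cite{DLY}, which builds on \cite{ALM}.
\end{remark}

\begin{remark}
Two observations make the proof short, and we have not seen them used for this
problem. First, after \eqref{start} the whole factor $\chi_2(n)n^{-it}$ is
accounted for by measuring some intervals (Lemma \ref{measure}). Second, the
correlation sums modulo $M_1$, for which \cite{Mu2}, \cite{Sun} and \cite{LM}
appeal to Deligne, are needed only in mean square (Lemma \ref{sieve}). This
saves less than Deligne's bound does, and we do not reach the exponent of
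\cite{LM}, but it gives exactly the bounds of \cite{Sun}.
\end{remark}

\noindent{\bf Notation.}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to
$\mathbb Z$. The Lebesgue measure of a set $E$ is $|E|$, and $\|\alpha\|_2$ is
the $\ell^2$-norm of a sequence. A star restricts a sum to invertible residues,
$\overline x$ is the inverse of a residue $x$, and
$S(a,n;k)=\sum^*_{x\bmod k}e((a\overline x+nx)/k)$ is the Kloosterman sum.
A quantity is negligible if it is $O(X^{-100})$. Implied constants may depend on
$\pi$ and $\varepsilon$.

\section{Voronoi formula and an exponential integral}

\noindent{\bf 2.1. The automorphic input.}
We have $\lambda(n_2,n_1)=\overline{\lambda(n_1,n_2)}$, and the Rankin--Selberg
bound (see \cite{G}) reads
\begin{equation}\label{RS}
\sum_{n_1^2n_2\leq x}|\lambda(n_1,n_2)|^2\ll x^{1+\varepsilon}.
\end{equation}
The Langlands parameters $\mu_1,\mu_2,\mu_3$ of $\pi$ have sum zero and satisfy
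$|\mathrm{Re}\,\mu_j|<1/2$ by \cite{JS}. Put
$\gamma_{\pm}=\gamma_0\mp i\gamma_1$, where
$$
\gamma_\kappa(s)=\frac1{2\pi^{3(s+1/2)}}\prod_{j=1}^3
\frac{\Gamma((1+s+\mu_j+\kappa)/2)}{\Gamma((-s-\mu_j+\kappa)/2)}.
$$
These functions are holomorphic for $\mathrm{Re}\,s\geq-1/2$, and there
Stirling's formula gives
\begin{equation}\label{gamma}
\gamma_{\pm}(\sigma+i\tau)\ll_\sigma(1+|\tau|)^{3\sigma+3/2}.
\end{equation}
We use the Voronoi formula of Miller and Schmid \cite[Theorem 1.18]{MS}, in the
normalization of \cite[Section 2]{Mu2}.

\begin{lemma}\label{voronoi}
For $\phi\in C_c^\infty(0,\infty)$, $r\geq1$ and $(a,r)=1$,
$$
\sum_{n\geq1}\lambda(1,n)e\left(\frac{an}r\right)\phi(n)
=r\sum_{\pm}\sum_{n_1\mid r}\sum_{n\geq1}\frac{\lambda(n,n_1)}{n_1n}
S\left(\overline a,\pm n;\frac r{n_1}\right)
\Phi^{\pm}\left(\frac{n_1^2n}{r^3}\right),
$$
where, for any $\sigma\geq-1/2$,
$$
\Phi^{\pm}(x)=\frac1{2\pi i}\int_{(\sigma)}x^{-s}\gamma_{\pm}(s)
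\int_0^\infty\phi(y)y^{-s-1}\dd y\dd s.
$$
\end{lemma}

\medskip
\noindent{\bf 2.2. An exponential integral.}
The following upper bounds are all that we need about oscillatory integrals.

\begin{lemma}\label{integral}
Let $W$ be smooth and supported in $[1/2,3]$, with $W^{(j)}\ll_j1$. For real
$\xi,\tau$ put $I_W(\xi,\tau)=\int W(x)x^{-i\tau}e(\xi x)\dd x$. Then, for every
$R\geq0$,
\begin{equation}\label{I1}
I_W(\xi,\tau)\ll_R\min\left\{\frac1{(1+|\tau|)^{1/2}},\
\left(\frac{1+|\tau|}{1+|\xi|}\right)^R,\
\left(\frac{1+|\xi|}{1+|\tau|}\right)^R\right\}.
\end{equation}
In particular,
\begin{equation}\label{I2}
I_W(\xi,\tau)\ll(1+|\xi|)^{1/2+\varepsilon}(1+|\tau|)^{-1-\varepsilon/2}.
\end{equation}
\end{lemma}

\begin{proof}
Trivially $I_W\ll1$. The phase $2\pi\xi x-\tau\log x$ has second derivative
$\tau/x^2$, so the first bound in \eqref{I1} is the second derivative test
\cite[Lemma 4.4]{T}. The other two follow by repeated integration by parts,
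integrating $e(\xi x)$ and $x^{-i\tau}$ respectively. For \eqref{I2}, multiply
the $(1-\varepsilon)$-th power of the first bound by the $\varepsilon$-th power
of the third, with $R\varepsilon=1/2+\varepsilon$.
\end{proof}

\section{Estimating $\cS^{\flat}(N)$}

Let $\Theta(m,q)$ be the set of $\theta\in\Theta$ that produce given values of
$m$ and $q$ in \eqref{dirichlet} and \eqref{defm}. Since
$m=qM_1(M_2\theta-v)-M_2(qM_1\theta-b)$, this set is empty unless
\begin{equation}\label{sizem}
|m|\leq qM_1\Delta+M_2/Q.
\end{equation}
In particular only $|m|\leq X$ can occur. We note that
\begin{equation}\label{summ}
\sum_{0<|m|\leq X}\frac{(m,M_2)}{|m|}\leq
2\sum_{d\mid M_2}\sum_{1\leq m'\leq X}\frac1{m'}\lesssim1.
\end{equation}

\begin{lemma}\label{measure}
If $m\neq0$, then
$$
|\Theta(m,q)|\leq\frac{4\Delta}Q\cdot\frac{(m,M_2)}{|m|}.
$$
The set $\Theta(0,q)$ is empty unless $q\mid M_2$, and its measure is at most
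$2/(M_1Q)$.
\end{lemma}

\begin{proof}
Put $d=(qM_1,M_2)=(q,M_2)$. Equation \eqref{defm} has no solution $(b,v)$ unless
$d\mid m$. In that case it has $d$ solutions up to the shifts
$(b,v)\mapsto(b+qM_1,v+M_2)$, which correspond to $\theta\mapsto\theta+1$. By
\eqref{dirichlet}, each solution confines $\theta$ to an interval of length at
most
$$
\ell=2\min\left\{\frac1{qM_1Q},\frac{\Delta}{M_2}\right\}.
$$
Thus $|\Theta(m,q)|\leq d\ell$. If $m\neq0$ and the set is not empty, then
$d\leq(m,M_2)$, and \eqref{sizem} gives $|m|\ell\leq4\Delta/Q$. If $m=0$, then
$q\mid bM_2$, so $q\mid M_2$ and $d\ell=q\ell\leq2/(M_1Q)$.
\end{proof}

Let $E\subset\mathbb R/\mathbb Z$ be the set of points $\theta+u/M_1$ with
$(\theta,u)$ degenerate. We distinguish the cases $m=0$; $m\neq0$ and
$M_1\mid q$; and $m\neq0$ and $M_1\nmid q$. In the last case exactly one $u$ is
degenerate for each $\theta$. Lemma \ref{measure}, \eqref{summ} and
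\eqref{sizes} therefore give
$$
|E|\lesssim M_1\sum_{q\mid M_2}\frac1{M_1Q}
+M_1\sum_{\substack{q\leq Q\\ M_1\mid q}}\frac{\Delta}Q+|\Theta|
\lesssim\frac1Q+\Delta\ll\frac1Q.
$$
The translates $\Theta+u/M_1$ are pairwise disjoint modulo $1$, because they
consist of arcs of radius $\Delta/M_2<1/(2M)$ about the $M$ distinct points
$u/M_1+v/M_2$. By Cauchy's inequality, Parseval's identity and \eqref{RS},
$$
\cS^{\flat}(N)\leq\frac N{\sqrt X}\int_E|A(\theta)|\dd\theta
\leq\frac N{\sqrt X}\,|E|^{1/2}
\left(\int_0^1|A(\theta)|^2\dd\theta\right)^{1/2}
\lesssim\frac{N^{3/2}}{\sqrt{XQ}}.
$$
As $Q=\sqrt{N/M_1}$, this is Proposition \ref{prop1}.

\section{Estimating $\cS^{\sharp}(N)$--I}

Here we reduce $\cS^{\sharp}(N)$ to a sum in which $\pi$ no longer appears. For
a prime $p$, call a function $Z:\mathbb Z/p\mathbb Z\to\mathbb C$
\emph{admissible} if
$$
|Z(0)|\leq1\qquad\text{and}\qquad\sum_{x\bmod p}|Z(x)|^2\leq p.
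$$

\begin{lemma}\label{reduction}
We have
$$
\cS^{\sharp}(N)\lesssim1+\sqrt{XQ}\,\sup\sum_{d\leq Q}
\sum_{\substack{k\leq Q/d\\ M_1\nmid k}}\frac1k
\Bigg|\sum_{n\leq N_0/d^2}\alpha_d(n)S(a_{d,k},n;k)Z(n\overline k^2)\Bigg|,
$$
where the supremum is over admissible functions $Z$ modulo $M_1$, integers
$a_{d,k}$, and complex sequences $\alpha_d$ with
$\sum_d\|\alpha_d\|_2^2\leq1$.
\end{lemma}

\begin{proof}
\emph{Step 1: freezing $m$.}
Let $\theta\in\Theta(m,q)$ with $m\neq0$ and $M_1\nmid q$. By \eqref{dirichlet}
and \eqref{defm},
$$
\theta=\frac b{qM_1}+\frac{\xi}N\quad\text{with}\quad|\xi|\leq\frac Qq,
\qquad\text{and}\qquad b\equiv c:=m\overline{M_2}\pmod{M_1}.
$$
As $u$ runs over the generic residues, $a=b+uq$ runs over the invertible residues
modulo $qM_1$ that are congruent to $b$ modulo $q$. Moreover
$\overline{\chi_1}(u)=\chi_1(q)\overline{\chi_1}(a-c)$. So the integrand of
$\cS^{\sharp}(N)$ is at most
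$$
\mathcal B_c(q)=\max_{\substack{(b,q)=1\\ |\xi|\leq Q/q}}
\Bigg|\sumstar_{\substack{a\bmod qM_1\\ a\equiv b\bmod q}}
\overline{\chi_1}(a-c)A\left(\frac a{qM_1}+\frac{\xi}N\right)\Bigg|.
$$
The bound for $|\Theta(m,q)|$ in Lemma \ref{measure} does not depend on $q$.
Using it together with \eqref{summ}, we obtain
\begin{equation}\label{step1}
\cS^{\sharp}(N)\lesssim\frac{\sqrt X}{M_1Q}\max_{c\bmod M_1}
\sum_{\substack{q\leq Q\\ M_1\nmid q}}\mathcal B_c(q).
\end{equation}
Fix $c$, and for each $q$ fix $b$ and $\xi$ attaining the maximum in
$\mathcal B_c(q)$.

\medskip
\emph{Step 2: Voronoi summation.}
Apply Lemma \ref{voronoi} with $r=qM_1$ and $\phi(y)=U(y/N)e(\xi y/N)$. Writing
$U_\sigma(x)=U(x)x^{-\sigma-1}$, we have
$$
\Phi^{\pm}(x)=\frac1{2\pi}\int_{\mathbb R}(Nx)^{-\sigma-i\tau}
\gamma_{\pm}(\sigma+i\tau)I_{U_\sigma}(\xi,\tau)\dd\tau.
$$
Since $1+|\xi|\leq2Q/q$ and $N=M_1Q^2$, the bounds \eqref{gamma} and \eqref{I1}
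show that
$$
\Phi^{\pm}\left(\frac{n_1^2n}{q^3M_1^3}\right)\ll_\sigma
\left(\frac{Nn_1^2n}{q^3M_1^3}\right)^{-\sigma}
\left(\frac Qq\right)^{3\sigma+5/2}
=\left(\frac Qq\right)^{5/2}\left(\frac{n_1^2n}{M_1^2Q}\right)^{-\sigma}.
$$
Taking $\sigma$ large, we may discard the terms with $n_1^2n>N_0$. In the
others we take $\sigma=-1/2$, move the sums over $a$ and $n$ inside the integral,
and use \eqref{gamma} and \eqref{I2}. Because
$$
\frac{qM_1}{n_1n}\left(\frac{Nn_1^2n}{q^3M_1^3}\right)^{1/2}
\left(\frac Qq\right)^{1/2}=\frac{Q^{3/2}}{q\sqrt n},
$$
the result is, up to a negligible error,
\begin{equation}\label{step2}
\mathcal B_c(q)\lesssim\frac{Q^{3/2}}q\sum_{\pm}\sum_{n_1\mid qM_1}
\int_{\mathbb R}\Bigg|\sum_{n\leq N_0/n_1^2}
\frac{\lambda(n,n_1)}{n^{1/2+i\tau}}\mathcal K(\pm n)\Bigg|
\frac{\mathrm d\tau}{(1+|\tau|)^{1+\varepsilon/2}},
\end{equation}
where
$$
\mathcal K(n)=\sumstar_{\substack{a\bmod qM_1\\ a\equiv b\bmod q}}
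\overline{\chi_1}(a-c)S\left(\overline a,n;\frac{qM_1}{n_1}\right).
$$

\medskip
\emph{Step 3: the character sum.}
Write $n_1=dM_1^j$ and $q=dk$, with $j\in\{0,1\}$. For $j=0$ the Kloosterman sum
factors as
$$
S(\overline a,n;kM_1)=S(\overline{bM_1^2},n;k)\,
S(\overline a,n\overline k^2;M_1),
$$
and for $j=1$ it equals $S(\overline b,n;k)$. Since $S(a,-n;k)=S(-a,n;k)$, in
both cases
\begin{equation}\label{step3}
\frac{\mathcal K(\pm n)}q=\frac{M_1}{n_1k}\,S(a_{d,k},n;k)\,
Z_j(\pm n\overline k^2).
\end{equation}
Here the integer $a_{d,k}$ may depend on $j$ and on the sign, but not on $n$, and
$$
Z_0(x)=\frac1{M_1}\sumstar_{w\bmod M_1}\overline{\chi_1}(w-c)
S(\overline w,x;M_1),\qquad
Z_1(x)=\sumstar_{w\bmod M_1}\overline{\chi_1}(w-c).
$$
The function $Z_1$ is the constant $-\overline{\chi_1}(-c)$, so it is
admissible. So is $Z_0$. Indeed $S(\overline w,0;M_1)=-1$ gives $|Z_0(0)|\leq1$,
and two applications of Parseval's identity give
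$$
\sum_{x\bmod M_1}|Z_0(x)|^2=\frac1{M_1}\sumstar_{y\bmod M_1}
\Bigg|\sumstar_{w\bmod M_1}\overline{\chi_1}(w-c)
e\left(\frac{\overline w\,\overline y}{M_1}\right)\Bigg|^2\leq M_1.
$$

Finally, for fixed $j$ and $\tau$, and with $n_1=dM_1^j$, put
$$
\alpha_d(n)=\frac{\lambda(n,n_1)}{n_1n^{1/2+i\tau}}\quad\text{if }
n_1^2n\leq N_0,\qquad\alpha_d(n)=0\quad\text{otherwise}.
$$
This sequence is supported on $n\leq N_0/d^2$, and by \eqref{RS},
$$
\sum_d\|\alpha_d\|_2^2\leq\sum_{n_1^2n\leq N_0}
\frac{|\lambda(n,n_1)|^2}{n_1^2n}\lesssim1.
$$
Substituting \eqref{step2} and \eqref{step3} in \eqref{step1} and rescaling the
$\alpha_d$ proves the lemma, with $Z(x)=Z_j(\pm x)$.
\end{proof}

\section{Estimating $\cS^{\sharp}(N)$--II}

\noindent{\bf 5.1. Summing over the moduli.}
The remaining ingredient is an elementary inequality of large sieve type.

\begin{lemma}\label{sieve}
Let $Z$ be an admissible function modulo a prime $p$, and let $K\geq1$ and
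$Y\geq K^2$. For any integers $a_k$ and complex numbers $\alpha(n)$,
$$
\sum_{\substack{k\leq K\\ p\nmid k}}\frac1k
\Bigg|\sum_{1\leq n\leq Y}\alpha(n)S(a_k,n;k)Z(n\overline k^2)\Bigg|
\ll\|\alpha\|_2\left(Y+(K+p)\sqrt{pY}\right)^{1/2}\log2K,
$$
with an absolute implied constant.
\end{lemma}

For each $d\leq Q$ we apply this with $p=M_1$, $K=Q/d$ and $Y=N_0/d^2$, which is
allowed since $Q^2\leq N_0$. As $M_1\leq Q$,
$$
Y+(K+p)\sqrt{pY}\leq\frac{N_0+2Q\sqrt{M_1N_0}}d\lesssim\frac{(M_1Q)^{3/2}}d.
$$
By Cauchy's inequality $\sum_{d\leq Q}d^{-1/2}\|\alpha_d\|_2\lesssim1$, so Lemma
\ref{reduction} yields
$$
\cS^{\sharp}(N)\lesssim\sqrt{XQ}\,(M_1Q)^{3/4}=N^{5/8}M_1^{1/8}X^{1/2}.
$$
This is Proposition \ref{prop2}.

\medskip
\noindent{\bf 5.2. Proof of Lemma \ref{sieve}.}
The variables $k$ and $l$ will run over positive integers up to $K$ that are
prime to $p$, and we abbreviate $Z_k(n)=Z(n\overline k^2)$. Fix a Schwartz
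function $F\geq0$ with $F\geq1$ on $[0,1]$ whose Fourier transform $\widehat F$
is supported in $(-1/2,1/2)$.

Let $\Sigma$ be the sum to be estimated. Remove the absolute values by inserting
factors of modulus one, apply Cauchy's inequality in $n$, and expand the square.
This gives
\begin{equation}\label{cauchy}
\Sigma^2\leq\|\alpha\|_2^2\sum_{k,l}\frac{|G(k,l)|}{kl},
\end{equation}
where
$$
G(k,l)=\sum_{n\in\mathbb Z}F\left(\frac nY\right)
S(a_k,n;k)\overline{S(a_l,n;l)}\,Z_k(n)\overline{Z_l(n)}.
$$
By Poisson summation modulo $klp$ and the Chinese remainder theorem,
$$
G(k,l)=Y\sum_{h\in\mathbb Z}\widehat F\left(\frac{hY}{klp}\right)
\mathfrak A(h)\mathfrak B(h),
$$
with
\begin{align*}
\mathfrak A(h)&=\frac1{kl}\sum_{n\bmod kl}S(a_k,n;k)\overline{S(a_l,n;l)}\,
e\left(\frac{h\overline pn}{kl}\right),\\
\mathfrak B(h)&=\frac1p\sum_{n\bmod p}Z_k(n)\overline{Z_l(n)}\,
e\left(\frac{h\overline{kl}n}p\right).
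\end{align*}
Only $|h|<H:=klp/(2Y)$ contributes. Since $H\leq p/2$, these $h$ are distinct
modulo $p$, and Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{|h|<H}|\mathfrak B(h)|^2\leq
P(k,l):=\frac1p\sum_{n\bmod p}|Z_k(n)|^2|Z_l(n)|^2.
\end{equation}
On opening the Kloosterman sums, we see that $|\mathfrak A(h)|$ is at most the
number of pairs of invertible residues $x\bmod k$, $y\bmod l$ with
$$
yk-xl\equiv h\overline p\pmod{kl}.
$$
The homomorphism $(x,y)\mapsto yk-xl$ from
$\mathbb Z/k\mathbb Z\times\mathbb Z/l\mathbb Z$ to $\mathbb Z/kl\mathbb Z$ has
as its image the multiples of $(k,l)$, so its kernel has $(k,l)$ elements. Thus
$|\mathfrak A(h)|\leq(k,l)$, and $\mathfrak A(h)=0$ unless $(k,l)\mid h$.

If $h=0$, the congruence says that the reduced fractions $x/k$ and $y/l$ agree
modulo $1$, which forces $k=l$. Then $|\mathfrak A(0)|\leq k$ and
$|\mathfrak B(0)|\leq1$. So $h=0$ contributes $O(Y\log2K)$ to the sum over $k,l$
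in \eqref{cauchy}.

For the other frequencies we have
$$
\sum_{0<|h|<H}|\mathfrak A(h)|^2\leq\frac{2H}{(k,l)}\,(k,l)^2
=\frac{(k,l)\,klp}Y.
$$
We combine this with \eqref{parseval} by Cauchy's inequality in $h$, and then
apply Cauchy's inequality in $k,l$. The contribution of $h\neq0$ to the sum in
\eqref{cauchy} is therefore
\begin{equation}\label{off}
\ll\sqrt{pY}\sum_{k,l}\left(\frac{(k,l)}{kl}P(k,l)\right)^{1/2}
\leq\sqrt{pY}\Bigg(\sum_{k,l}\frac{(k,l)}{kl}\Bigg)^{1/2}
\Bigg(\sum_{k,l}P(k,l)\Bigg)^{1/2}.
\end{equation}
Sorting by the value of $(k,l)$ shows that the first sum on the right is
$O(\log^32K)$. For the second, note that if $p\nmid n$, then $n\overline k^2$
falls in any given class modulo $p$ for at most $2(K/p+1)$ values of $k$. Hence
$\sum_k|Z_k(n)|^2\leq2(K+p)$. The same bound holds for $p\mid n$, because
$|Z(0)|\leq1$. It follows that
$$
\sum_{k,l}P(k,l)=\frac1p\sum_{n\bmod p}\Bigg(\sum_k|Z_k(n)|^2\Bigg)^2
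\leq4(K+p)^2.
$$
So \eqref{off} is $O\big((K+p)\sqrt{pY}\log^{3/2}2K\big)$. This proves Lemma
\ref{sieve}, and with it Theorems \ref{thm1} and \ref{thm2}. \qed

\end{document}
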